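# Upper Bounds on the Size of Quantum Codes at and beyond the Linear Programming Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every rate we determine the best asymptotic bound on the distance of a qubit code that follows from the MacWilliams identities and the shadow inequalities. At rates up to 1/8 it is strictly stronger than any bound obtainable without shadows. For stabilizer codes we strengthen it further at every rate, and so pass the limit of the linear programming method.

## 1 Introduction

Quantum error correction began with Shor's nine-qubit code [1]. Knill and Laflamme [2] characterized the detectable errors. Shor and Laflamme [3] attached to a code two enumerators related by MacWilliams identities, and Rains [4] added a third, the shadow enumerator. Together they give a linear program that every code must satisfy.

An $((n,K,d))$ code is a $K$-dimensional subspace of $(\mathbb C^2)^{\otimes n}$ whose projector $P$ satisfies $PEP\in\mathbb CP$ for every Hermitian Pauli product $E$ of weight less than $d$. Put
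$$A_w=K^{-2}\sum_{\mathrm{wt}E=w}(\mathrm{Tr}\,EP)^2,\qquad B_w=K^{-1}\sum_{\mathrm{wt}E=w}\mathrm{Tr}(EPEP).$$
We use three systems of coordinates on $\mathbb C^2$:
$$(x_A,y_A)=(x,y),\quad (x_B,y_B)=\left(\tfrac{x+3y}2,\tfrac{x-y}2\right),\quad (x_S,y_S)=\left(\tfrac{x-3y}2,\tfrac{x+y}2\right).$$
By [3], [4], a single form $W$ has the three expansions
$$W=\sum_wA_wx_A^{n-w}y_A^w=\frac1K\sum_wB_wx_B^{n-w}y_B^w=\frac1K\sum_wS_wx_S^{n-w}y_S^w, \tag{1}$$
where
$$A_0=1,\qquad 0\le A_w\le B_w,\qquad A_w=B_w\ \ (w<d),\qquad S_w\ge0. \tag{2}$$
For a stabilizer code, $A_w$ and $B_w$ are the weight distributions of an additive code over $GF(4)$ of size $2^n/K$ and of its dual [5].

For $0<R<1$, consider the largest limit of $d/n$ along sequences with $n\to\infty$ and $(\log K)/n\to R$. Denote it by

- $\delta_Q(R)$ for arbitrary codes,
- $\delta_{st}(R)$ for stabilizer codes,
- $\delta_{LP}(R)$ for solutions of (1), (2),
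- $\delta_{MW}(R)$ for solutions with the condition $S_w\ge0$ omitted.

Degenerate codes are allowed throughout, and $\delta_{st}\le\delta_Q\le\delta_{LP}\le\delta_{MW}$. We write $\log$ for the binary logarithm, $h$ for the binary entropy, and $H(x)=h(x)+x\log3$. The Gilbert–Varshamov bound reads as follows.

**Theorem 1** [5]. $\delta_{st}(R)\ge H^{-1}(1-R)$.

Our upper bound is defined by an obstacle problem. Take the greatest subharmonic function on $\mathbb C$ lying below
$$\min\left\{\ln\frac{1+3|z|}2,\ \ln\frac{|1+3z|+3|1-z|}{2^{2+R}},\ \ln\frac{|1-3z|+3|1+z|}4\right\}.$$
Let $r$ be the radius of the largest disc about $0$ on which it equals the first entry, and put $\delta_*(R)=3r/(1+3r)$. We prove
$$\delta_{st}(R)<\delta_{LP}(R)=\delta_*(R)\quad(0<R<1),\qquad \delta_*(R)<\delta_{MW}(R)\quad(0<R\le\tfrac18). \tag{3}$$

Ashikhmin and Litsyn [6] obtained Hamming type and first linear programming bounds for arbitrary codes. Rains [4], [7] used shadows to bound $d/n$ by $1/3$ and then by $(3-\sqrt3)/4$. Following progress on classical codes [8], [9], Zhang and Chen [10] recently proved a second linear programming bound and gave spectral improvements. The semidefinite bounds of [11] have been applied to short codes.

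A bound derived from the MacWilliams constraints, as in [6] and [10], cannot go below $\delta_{MW}$. Thus for arbitrary codes (3) is at least as strong as every such bound, and strictly stronger for $R\le1/8$. For stabilizer codes it is strictly stronger, at every rate, than any bound derived from (1), (2). We do not evaluate $\delta_*$ or the two gaps numerically, and we leave open whether $\delta_Q<\delta_*$.

Obstacle problems were brought into Delsarte's method by Salmon [12], who solved the binary and spherical programs. Our saddle-point analysis of relations among enumerator coefficients follows the approach of Rains [7]. The stabilizer argument uses Elias–Bassalygo averaging and Bourgain's amplification of bilinear sums [13].

Section 2 derives the basic relation and inequality, and Section 3 describes the solution of the obstacle problem. Sections 4.1 and 4.2 prove the bound for arbitrary codes and its optimality. Section 4.3 treats stabilizer codes. The letters $c,C$ denote positive constants independent of $n$, and $n$ is always large.

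## 2 The key inequality

For an index $j=(X,w)$ with $X\in\{A,B,S\}$, put
$$p_j=x_X^{n-w}y_X^w,\qquad E_j=\tfrac1n\ln|p_j|.$$
Let $W_j\ge0$ be the coefficient of $p_j$ in (1), including the factor $1/K$ where it occurs.

A *potential* is a function $V$ on $\mathbb C^2\setminus\{0\}$ that satisfies $V(s\xi)=V(\xi)+\ln|s|$ and is subharmonic on every complex line missing the origin. Then $\Delta V/2\pi$ is a probability measure on the Riemann sphere. Let $V$ be a continuous potential, harmonic outside disjoint compact subsets $D_A,D_B,D_S$ of the sphere. Assume that all of these are invariant under conjugation and that $D_A$ contains a real point.

Cover the three sets symmetrically by finitely many small closed discs, with union $\mathcal K$. Let $m_k$ be the mass of the $k$-th component of $\mathcal K$, and let the linear form $\ell_k$ vanish at an interior point of it. Choose integers $n_k=nm_k+O(1)$ with sum $n+2$, equal for conjugate components. The function
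$$nV+\sum_k(n_k-nm_k)\ln|\ell_k|,$$
averaged over conjugation, has integer mass on each component. Off $\mathcal K$ it therefore equals $\ln|g|$, where $g$ is holomorphic, homogeneous of degree $n+2$, and real at real points. Moreover $|g(\xi)|\asymp\|\xi\|^2e^{nV(\xi)}$.

For $j=(X,w)$ put
$$I_j=\frac1{2\pi i}\oint\frac{p_j}g\,(x\,dy-y\,dx),$$
where the cycle surrounds the part of $\mathcal K$ covering $D_X$. The three cycles together bound a region where $W/g$ is holomorphic. Hence $\sum_jW_jI_j=0$.

Next take uniformly Lipschitz cutoffs $0\le\chi_j\le1$, equal to $1$ near that part of $\mathcal K$ and to $0$ near the rest of $\mathcal K$. Let $M_j$ be the maximum of $e^{n(E_j-V)}$ on $\operatorname{supp}d\chi_j$. Stokes' formula gives $|I_j|\le CM_j$.

By (1), the function $(W-\sum_jW_j\chi_jp_j)/g$ vanishes near $\mathcal K$. It has compact support in a coordinate whose point at infinity lies inside $\mathcal K$. The Cauchy–Pompeiu formula bounds it by a constant times the maximum of its $\bar\partial$-derivative. This proves the following.

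**Theorem 2.** *We have*
$$\sum_jW_jI_j=0,\qquad |I_j|\le CM_j, \tag{4}$$
*and at every point*
$$\Big|W-\sum_jW_j\chi_jp_j\Big|\le Ce^{nV}\sum_jW_jM_j. \tag{5}$$

We shall also need to turn cut-off polynomials back into polynomials. For a potential $\Psi$, let $\|f\|_\Psi$ be the $L^2$ norm of $|f|e^{-n\Psi}$ on the sphere.

**Lemma 1.** *If $f$ is a sum of forms of degree $n$ multiplied by Lipschitz cutoffs, there is a form $G$ of degree $n$ with*
$$\|f-G\|_\Psi\le C\sup|\bar\partial f|e^{-n\Psi}.$$

**Proof.** By Hörmander's theorem [14, Theorem 4.4.2], for subharmonic $\psi$ the equation $\bar\partial u=\varphi$ has a solution on $\mathbb C$ with
$$\int|u|^2e^{-\psi}(1+|z|^2)^{-2}\le\int|\varphi|^2e^{-\psi}.$$
Take $\varphi=\bar\partial f$ and $\psi=2n\Psi$. Then $G=f-u$ is entire, and the estimate forces $\deg G\le n$. □

If $f$ and $\Psi$ are symmetric under conjugation, averaging makes $G$ real.

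## 3 Subharmonic envelopes

Let $0<R<1$ and $\lambda\ge1$. The case of interest is $\lambda=1$. Values $\lambda>1$ serve as a perturbation and are always close to $1$. Define three obstacles
$$Q_X=c_X+\ln\frac{|x_X|+3\lambda|y_X|}2,\qquad c_A=-R\ln2,\quad c_B=0,\quad c_S=\ln\lambda.$$
Let $V$ be the greatest potential below all three. Put $D_X=\{V=Q_X\}$, and let $\Omega$ be the complement of these *contact sets*.

Comparison with small rotations shows that $V$ is continuous. It also depends continuously on $(R,\lambda)$ in the uniform norm. We use two standard facts about obstacle problems [15]. First, $V$ is harmonic in $\Omega$. Second, near a point of $D_X$ where the minimum of the obstacles is smooth, $V$ is $C^{1,1}$ and $\Delta V\le\Delta Q_X$.

In *chart $X$* we put $x_X=1$, $y_X=z$, and write $v=v_X$ for $V$. The *neighbour* $Y$ of $X$ is $B$ if $X=A$, and $A$ otherwise. Let $Z$ be the third label. Then $c_Y\le c_Z$, and the obstacles become
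$$c_X+q_0(z),\qquad c_Y+q_1(z),\qquad c_Z+q_1(-z),$$
where
$$q_0(z)=\ln\frac{1+3\lambda|z|}2,\qquad q_1(z)=\ln\frac{|1+3z|+3\lambda|1-z|}4 .$$
Put $\tau(t)=tq_0'(t)=3\lambda t/(1+3\lambda t)$.

Differentiation shows that $q_1(te^{i\theta})$ increases strictly on $0\le\theta\le\pi/2$. Also
$$|1+sz|-|1-sz|=\frac{4s\operatorname{Re}z}{|1+sz|+|1-sz|},$$
and the denominator is nondecreasing in $s>0$. Comparing $s=1$ with $s=3$ gives
$$q_1(z)\ge q_1(z')\quad\text{if }|z|=|z'|\text{ and }\operatorname{Re}z'\ge|\operatorname{Re}z|. \tag{6}$$

**Lemma 2.** (i) *The contact sets are disjoint, and $D_X$ contains a disc about the origin of chart $X$.*

(ii) *Let $\lambda=1$ and use chart $A$. The region $\{\operatorname{Re}z>0,\ Q_B<Q_A\}$ contains $D_B$ and is bounded by a Jordan curve $\Gamma\subset\Omega$. All points of $\Omega$ with $\operatorname{Re}z\ge0$ lie in one component $\Omega_+$.*

**Proof.** (i) Disjointness survives small perturbations, so let $\lambda=1$. The obstacles are smooth except at $0,\infty,\pm1,\pm1/3$ in chart $A$, and at these points their minimum is attained only once.

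At a common point of $D_X$ and $D_{X'}$ the two obstacles must be tangent, by the submean inequality. Now $e^{Q_X}$ is tangent to the modulus of a form $e^{c_X}(x_X+3uy_X)/2$ with $|u|=1$. In the coordinates $X'$, its coefficients have moduli $e^{c_X}|1+3u'|/4$ and $3e^{c_X}|1-u'|/4$, where $u'=\pm u$. Tangency forces $u'=-1$ and $c_X=c_{X'}$. So the labels are $B,S$, the form is $x$, and the point lies in $[-1/3,1/3]$. There $Q_A$ is strictly smaller, a contradiction.

For $X'\ne X$, both $|x_X|$ and $|y_X|$ are at most $(|x_{X'}|+3|y_{X'}|)/2$. Hence for small $\omega$ the potential $(1-\omega)\ln|x_X|+\omega\ln|y_X|+\mathrm{const}$ that touches $Q_X$ lies below the other obstacles. This gives the disc.

(ii) On the positive axis $e^{Q_A}-e^{Q_B}$ is concave, and it is positive on a bounded interval. By strict angular monotonicity, the region meets each circle with radius in this interval in a single arc. So its boundary $\Gamma$ is a Jordan curve.

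The minimum of the obstacles is attained more than once exactly on $\Gamma\cup(-\Gamma)$, which lies in $\Omega$ by (i). On a component of $\Omega$ missing both curves, some $Q_X-V$ would be positive and subharmonic with zero boundary values. This is impossible. So $\Omega$ is either connected or consists of two mirror components separated by the imaginary axis. □

**Lemma 3.** *In each chart the following hold.*

(i) *Inequality (6) holds for $v$. In particular $v(z)\ge v(|z|)$.*

(ii) *$D_X$ meets $[0,\infty]$ in an interval $[0,r_X]$ with $r_X<1$. For $X=A$ it may also contain an interval $[r_\infty,\infty]$ with $r_\infty>1$. These are joined to $D_Y$ by intervals of $\Omega$, the inner arc $(r_X,s_X)$ and the outer arc $(s_\infty,r_\infty)$. On an arc, $tv'(t)$ has negative derivative.*

(iii) *If $t$ lies on an arc, then $v(z)>v(t)$ for nonreal $z$ with $|z|=t$. For $\lambda=1$ this also holds at $t=s_X$. For $\lambda>1$ we also have $v(-t)>v(t)$ on the arcs.*

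**Proof.** (i) Let $v^\sharp(z)$ be the largest of $v(z)$ and the values $v(z')$ with $z'$ as in (6). By (6) it lies below the obstacles. For each $z\ne0$, a rotation $u$ taking $z$ to a maximizing point can be chosen so that $v^\sharp(\zeta)\ge v(u\zeta)$ near $z$. (If the maximizer has $\operatorname{Re}z'=|\operatorname{Re}z|$, take $u=\pm1$.) Thus $v^\sharp$ is subharmonic, and $v^\sharp=v$.

(ii) By (6) and disjointness, $D_Z$ misses $[0,\infty]$. By (i), $v_{\theta\theta}\ge0$ at positive points of $\Omega$, so $v$ is concave in $\ln t$ there. On the other hand, $Q_X$ is strictly convex in $\ln t$ and tangent to $v$ at contact points. Since $v-\ln t$ is bounded at infinity, an interval of $\Omega$ with one end in $D_X$ must have its other end in $D_Y$.

The inequality $Q_Y<Q_X$ holds on an interval containing $1$, which includes $\infty$ when $X\ne A$. This gives the stated form of $D_X$.

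On an inner arc, $tv'$ runs from $\tau(r_X)$ to $s_Xq_1'(s_X)$. The last value is zero for $\lambda=1$ and negative for $\lambda>1$. On the outer arc, $tv'$ runs from $s_\infty q_1'(s_\infty)>1$ to $\tau(r_\infty)$. So $tv'$ is not constant, and the harmonic function $v_\theta$ is not identically zero near the arc. It is nonnegative above the arc and zero on it. Hopf's lemma gives $v_{\theta\theta}>0$ there.

(iii) The first claim follows from $v_{\theta\theta}>0$ and (i). If it failed at $s_X$, then $v$ would be constant on a short circular arc leaving $s_X$, and this arc lies in $\Omega$. By the minimum principle, $v_\theta$ would vanish on that component of $\Omega$. By Lemma 2(ii) the component contains the inner arc, a contradiction.

For the last claim, note that $u(z)=v(-z)-v(z)\ge0$ when $\operatorname{Re}z\ge0$. Suppose $u$ vanishes at a point $z$ of the segment from $t$ to $1$. We have $z\notin D_X$, $q_1(-z)>q_1(z)$ and $c_Z>c_Y$, so $-z\in\Omega$. Then $u$ is superharmonic near $z$, hence zero near $z$, and $v$ is harmonic there. Thus $u(t)=0$ would make $v$ harmonic near $1$, an interior point of $D_Y$. This is impossible. □

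In particular $\delta_*(R)=\tau(r_B)$ for $\lambda=1$. We call $|z|=r_X$ and $|z|=r_\infty$ the *edge circles*. They lie in the contact sets.

A point $t$ of a closed arc with $tv'(t)=\omega\in[0,1]$ is the *saddle point* for $\omega$. Put $E=\omega\ln|z|$ and $\alpha=\omega\ln t-v(t)$. *Inside* will mean $|z|\le t$ for an inner arc and $|z|\ge t$ for the outer arc. *Outside* means the reverse inequality. The slopes just computed, together with (6), give
$$
\begin{aligned}
E-\alpha-V&\le0&&\text{on }|z|=t,\\
E-\alpha-Q_X&\le v(t)-Q_X(t)\le0&&\text{outside},\\
E-\alpha-Q_{X'}&\le v(t)-Q_Y(t)\le0&&\text{inside, for }X'\ne X.
\end{aligned}\tag{7}
$$
In the second line the first inequality is strict off the circle. In the third it is strict if $z$ is nonreal or $c_{X'}>c_Y$.

The saddle point minimizes $\omega\ln t-v(t)$ between the edge and $1$, uniquely if $\omega>0$. Indeed, beyond the arc we have $v\le Q_Y$.

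The edges depend continuously on the parameters. Limits of contact points are contact points, and an interval on which $v$ is strictly convex in $\ln t$ cannot lie in a limit of arcs. Consequently saddle points converge when the parameters tend to $(R,1)$. For $\omega=0$ we also use that an inner arc ends no later than the neighbour's disc.

**Lemma 4.** *Put $\alpha_X(\omega)=\min_{r_X\le t\le1}(\omega\ln t-v_X(t))$. Then $r_A\ge r_B$ and*
$$\alpha_B(\omega)\le\alpha_A(\omega)+R\ln2\qquad(0\le\omega\le\tau(r_B)).$$
*The inequality is strict if $\lambda=1$ and $\omega>0$.*

**Proof.** As functions of $z$, the obstacles in charts $A$ and $B$ differ by at most $R\ln2$. So $|v_A-v_B|\le R\ln2$, which gives both weak inequalities.

The nonnegative function $v_B-v_A+R\ln2$ equals $2R\ln2$ at $r_B$ and is superharmonic near $(r_B,s_B)$. It is therefore positive on $[r_B,s_B)$. Equality for some $\omega>0$ would make it vanish at the saddle point of $B$, which lies in this interval. □

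**Lemma 5.** *Let $\lambda=1$. The radius $r_B$ increases strictly if $R$ is decreased. If $R\le1/8$, it also increases strictly when $Q_S$ is omitted.*

**Proof.** Let $\tilde V\ge V$ be the new envelope. Both functions are harmonic near any point of $\Omega$ where they agree. So on $\Omega_+$ they agree everywhere or nowhere. Suppose they agree.

If $R$ was decreased, then $\tilde V$ is harmonic near $r_A$. The minimum principle gives $V=\tilde V$ near $r_A$, although $V$ is not harmonic there.

If $Q_S$ was omitted, observe that $Q_B<Q_A$ at $z=3i/2$ in chart $A$, because
$$(\sqrt{85}+3\sqrt{13})/8<2.51<2^{-1/8}\cdot11/4.$$
Thus $\Omega_+=\Omega$, and $\tilde v(-t)=\tilde v(t)$ at the point $t=(2^{1+R}-1)/3$ of $\Gamma$. The proofs of Lemmas 2(i) and 3(i) hold without $Q_S$, and $q_1(-z)>q_1(z)$ for $z>1/3$. So the last argument of Lemma 3 excludes this equality.

Hence $\tilde V>V$ on $\Gamma$. In chart $B$, for $s<1$, the subharmonic function
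$$\ln\left(e^{v_B(sz)}+\tfrac32(1-s)|z|\right)$$
is at most $Q_B$, with equality for $|z|\le r_B/s$. For $s$ near $1$, it is below $Q_A$ and $Q_S$ inside $\Gamma$, and below $\tilde V$ on $\Gamma$. Taking its maximum with $\tilde V$ inside $\Gamma$ gives an admissible potential. By maximality, $\tilde V=Q_B$ for $|z|\le r_B/s$. □

## 4 Upper bounds

### 4.1 Shadow type bound

Fix $R$ and $\lambda>1$. Let $\mathcal B_X=[\tau(r_X),1]$, with $1$ replaced by $\tau(r_\infty)$ when there is an outer arc. For a small $\eta>0$, divide the indices $j=(X,w)$ into two kinds.

- If $w/n$ is within $\eta$ of $\mathcal B_X$, call $j$ a *bulk index* and put $\alpha_j=\max(E_j-Q_X)$.
- Otherwise call $j$ a *saddle index*. Then $w/n$ has a saddle point $t_j$, and we put $\alpha_j=E_j(t_j)-v(t_j)$.

Put $N=\max_jW_je^{n\alpha_j}$. We show that the bulk terms in (4) are exponentially smaller than $N$, and that the signs of the other terms can be controlled.

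Since $\lambda>1$, saddle points stay away from $D_Y$. So $v(t_j)\le Q_Y(t_j)-c_0$, with $c_0>0$ independent of $\eta$.

Take cutoffs $\chi_X$ with disjoint supports close to $D_X$, equal to $1$ near $D_X$, such that $Q_X\le V+\varepsilon$ on $\operatorname{supp}\chi_X$. The number $\varepsilon$ is chosen last. For a bulk index let $\chi_j=\chi_X$. For a saddle index let
$$\chi_j=\chi_X+\psi_j(1-\chi_A-\chi_B-\chi_S).$$
Here $\psi_j$ is $0$ outside $|z|=t_j$, and is $1$ inside except on a thin annulus. By (7), for $X'\ne X$,
$$
E_j-\alpha_j\le
\begin{cases}
V+\varepsilon&\text{on }\operatorname{supp}d\chi_j,\\
\max(V+\varepsilon,\ Q_{X'}-c_0)&\text{on }\operatorname{supp}\chi_j,\\
Q_X+\varepsilon&\text{on }\operatorname{supp}(1-\chi_j).
\end{cases}\tag{8}
$$

*Bulk terms.* Put $U_X=\max(V,Q_X-c_0)$. For each $\omega\in\mathcal B_X$ there is a positive $t\notin D_X$ with
$$\omega\ln t-U_X(t)>\sup_{s>0}\,(\omega\ln s-Q_X(s)).$$
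If $\tau^{-1}(\omega)\notin D_X$, take this point, or a large $t$ when it is infinite. If it is an edge, take a nearby point of the arc. There $U_X=v$, and strict concavity gives the inequality.

By compactness, finitely many points $t$ serve all bulk indices with a common margin, provided $\eta$ is small. For small $\varepsilon$, the cutoff $\chi_X$ vanishes at these points. Let $i=(X,w)$ be a bulk index and $t$ its point. All monomials with label $X$ are positive at $t$, so (5) and (8) give
$$W_ip_i(t)\le\sum_{j=(X,\cdot)}(1-\chi_j(t))W_jp_j(t)\le CnNe^{n(U_X(t)+\varepsilon)}.$$
For small $\varepsilon$ it follows that
$$W_ie^{n\alpha_i}+W_i|I_i|\le e^{-cn}N. \tag{9}$$

*Saddle terms.* Apply Stokes' formula with $\psi_j$ replaced by the indicator of the inside. Then $I_j$ is the integral over $|z|=t_j$ with the factor $1-\chi_A-\chi_B-\chi_S$, plus area integrals near the contact sets.

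The points $t_j$ lie in compact parts of the arcs. So by (7) the area integrals are $O(e^{n(\alpha_j-c)})$ for small $\varepsilon$. By Lemma 3, $E_j-V$ has a unique and nondegenerate maximum on the circle, at $t_j$. The phase is stationary there because $t_jv'(t_j)=w/n$. Laplace's method gives, uniformly in $j$,
$$\pm I_j\asymp n^{-1/2}e^{n\alpha_j}. \tag{10}$$
For each label, the sign is constant along an arc.

We can reverse the sign of $g$ on any single arc by multiplying it by a ratio of real linear forms vanishing at the ends of that arc. The inner arc of $A$, the outer arc of $A$ and the inner arc of $S$ are disjoint. So we may assume that $I_j>0$ for all saddle indices of $A$ and $S$. Now (4), (9) and (10) yield
$$N\le e^{o(n)}\max\{W_je^{n\alpha_j}:\ j\text{ a saddle index of }B\}. \tag{11}$$

Suppose $d/n\ge\tau(r_B)$. If $(B,w)$ is a saddle index, then so is $(A,w)$, and $W_{B,w}=W_{A,w}/K$ by (2). Lemma 4 turns (11) into $N\le2^{Rn+o(n)}N/K$. Hence $K\le2^{Rn+o(n)}$.

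If solutions of rate $R_0$ had relative distance $\delta>\delta_*(R_0)$, continuity would give $R<R_0$ and $\lambda>1$ with $\tau(r_B)<\delta$. This contradicts the last inequality and proves the following.

**Theorem 3.** *For every $0<R<1$,*
$$\delta_Q(R)\le\delta_{LP}(R)\le\delta_*(R).$$

### 4.2 The exact linear programming bound

Let $\lambda=1$ and $(\log K)/n\to R$. Define the binomial coefficients
$$\overline W_{B,w}=\overline W_{S,w}=K\,\overline W_{A,w}=2^{-n}\binom nw3^w.$$
By Stirling's formula, $\overline W_j=e^{-n\max(E_j-Q_X)+o(n)}$. Monomials are orthogonal on circles, so the coefficients of any form $G$ in chart $X$ satisfy
$$|G_j|\le e^{o(n)}\,\overline W_j\,\|G\|_{Q_X}. \tag{12}$$

Fix $0<\delta<\delta_*(R)$ and let $d=\lfloor\delta n\rfloor$. For $X=A,B$ put
$$L_X=\sum_{w<d}\overline W_{X,w}\,p_{X,w},$$
and put $L_S=0$. In charts $A$ and $B$ the disc $\tau(|z|)\le\delta$ is interior to the contact set, since $r_A\ge r_B$. On these two discs replace $V$ by the tangent function $\delta\ln|z|+\mathrm{const}$. The result is a potential $\Psi\le V$.

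Take radial cutoffs $\chi_A,\chi_B$ equal to $1$ on slightly larger discs and supported in the contact sets. On $\operatorname{supp}(1-\chi_X)$ we have $|L_X|\le e^{n(Q_X-c)}$. Lemma 1 gives a real form $G$ with
$$\|\chi_AL_A+\chi_BL_B-G\|_\Psi\le e^{-cn}.$$
The poles of $\Psi$ force $G-L_X$ to vanish to order at least $d$ at the origin of chart $X$, for $X=A,B$. Also $Q_X<Q_{X'}$ on $D_X$ for $X'\ne X$. Hence $\|G-L_X\|_{Q_X}$ is exponentially small for all three labels.

Now put $W=x^n+K^{-1}x_B^n-G$. Then $A_0=B_0=1$ and $A_w=B_w=0$ for $0<w<d$. By (12), every other coefficient is $(1+o(1))\overline W_j$. Thus (1) and (2) hold.

The same construction works without $Q_S$, apart from the condition $S_w\ge0$. With Theorem 3 and Lemma 5 we obtain the following.

**Theorem 4.** *For $0<R<1$ we have $\delta_{LP}(R)=\delta_*(R)$. For $0<R\le1/8$ we have $\delta_*(R)<\delta_{MW}(R)$.*

These solutions have $B_w=0$ for $0<w<d$, so they also satisfy Delsarte's inequalities for a quaternary code of size $2^nK$. Therefore no transfer of a classical linear programming bound to quantum codes can improve Theorem 3, and none can match it for $R\le1/8$.

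### 4.3 Strengthening in the stabilizer case

Assume, for a contradiction, that a sequence of stabilizer codes has rate tending to $R$ and relative distance tending to $\delta=\delta_*(R)$. We first bound its enumerators. We then show that the weight distribution of an actual code cannot oscillate at a certain boundary point of a contact set. This lets us insert into (4) a multiplier singular at that point.

Unprimed envelopes and contact sets now refer to $(R,1)$. We use Section 4.1, including $N$, $\alpha_j$ and $\chi_j$, with nearby parameters $R'>R$ and $\lambda>1$, and with small $\eta$. Let $\delta'$ be the value of $\tau(r_B)$ for these parameters. By Lemma 5 we may always take $\lambda$ so close to $1$ that $\delta'<\delta$.

The two definitions of $\alpha_j$ agree at an edge. So the strict inequality in Lemma 4 gives, for every $\omega_1>0$ and all sufficiently close parameters,
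$$W_{B,w}\,e^{n\alpha_{B,w}}\le e^{-c(\omega_1)n}N\qquad(\omega_1n\le w<d). \tag{13}$$

**Lemma 6.** *For every $\gamma>0$, we have $N\le e^{\gamma n}$ for all sufficiently close parameters. Moreover:*

(i) *$W_j\le e^{o(n)}\overline W_j$ uniformly for $j=(B,w)$ with $w\ge d$, and for $j=(X,w)$ with $w/n$ in a compact subset of the interior of $\mathcal B_X$.*

(ii) *$W=W^A+W^B$, where the coefficients of $W^X$ in chart $X$ have modulus at most $e^{o(n)}\overline W_{X,w}$.*

**Proof.** By (13), only weights $w<\omega_1n$ matter in (11). For these, $B_w\le2^{nH(\omega_1)}$ and $\alpha_{B,w}\le R'\ln2$. Hence
$$N\le2^{n(H(\omega_1)+R'-R+o(1))}.$$
This proves the first claim. Letting the parameters tend to $(R,1)$ gives (i).

For (ii), apply Lemma 1 to $f=\sum_wA_w\chi_{A,w}p_{A,w}$, with the perturbed envelope as $\Psi$. By the three lines of (8), both $\|G\|_{Q_B}$ and $\|W-G\|_{Q_A}$ are at most $e^{2\gamma n}$ for close parameters. Use (12) and let $\gamma\to0$ slowly. □

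The next lemma concerns arbitrary weighted sets of words. Write $d(a,b)$ for the Hamming distance and $k^{\otimes n}(a,b)=\prod_lk(a_l,b_l)$.

**Lemma 7.** *Let $\nu_1,\nu_2$ be distributions of full support on $GF(4)$, let $\varepsilon_0>0$, and let $\theta_0/\pi$ be irrational. There are positive kernels $k_i$ on $GF(4)^2$, within $\varepsilon_0$ of $1$ and of mean $1$ under $\nu_i\times\nu_i$, with the following property. For all $\theta$ near $\theta_0$ and all nonnegative functions $\mu_1,\mu_2$ on $GF(4)^n$,*
$$\Big|\sum_{a,b}\mu_1(a)\mu_2(b)e^{i\theta d(a,b)}\Big|\le e^{-cn}[\mu_1][\mu_2],$$
*where $[\mu_i]^2=\sum_{a,b}\mu_i(a)\mu_i(b)k_i^{\otimes n}(a,b)$.*

**Proof.** Identify the letters with the four vectors of $\{\pm1\}^3$ whose entries have product $1$. Then $a\cdot b=3n-4d(a,b)$. Let $\zeta$ be the distribution on $\mathbb Z^3$ proportional to $e^{-\|u\|_1/L}$, and put
$$k_i(a,b)=\sum_u\frac{\zeta(u-a)\zeta(u-b)}{(\nu_i*\zeta)(u)}.$$
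This kernel has mean $1$, and it is within $\varepsilon_0$ of $1$ for a large fixed $L$. The number $[\mu_i]$ is the $L^2$ norm of the density of $\mu_i*\zeta^{\otimes n}$ with respect to $(\nu_i*\zeta)^{\otimes n}$. Normalize it to $1$. Then $\mu_i$ has mass at most $1$.

Let $\Pi_i$ be the convolution of $m$ copies of $\mu_i$ and $m$ copies of its reflection. By two applications of Hölder's inequality, the modulus of our sum raised to the power $4m^2$ is at most
$$\sum_{u,v}\Pi_1(u)\Pi_2(v)e^{-i\theta u\cdot v/4}. \tag{14}$$

We show that $\Pi_i$ is well spread. Let $\gamma_i$ be the same convolution of $\nu_i$, further convolved with $\zeta$. For any function with values in $[0,1]$, Cauchy–Schwarz bounds its integral against $\mu_i*\zeta^{\otimes n}$ by the square root of its integral against $(\nu_i*\zeta)^{\otimes n}$. Replacing the $2m$ summands one at a time gives, for every set $U$,
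$$(\Pi_i*\zeta^{\otimes n})(U)\le\gamma_i^{\otimes n}(U)^{4^{-m}}. \tag{15}$$

The standard estimates for a three-dimensional random walk give
$$\max\gamma_i\le Cm^{-3/2},\qquad \sum_u\gamma_i(u)e^{\|u\|_1/\sqrt m}\le C.$$
Also, an $\ell_1$-ball of radius $Cn$ has $\zeta^{\otimes n}$-measure at least $1/2$ and contains $e^{O(n)}$ points. None of these constants depends on $m$.

Consider the sets
$$\{u:\|u\|_1>C_1\sqrt m\,n\},\qquad\{u:\Pi_i(u)>(C_1m^{-3/2})^n\}.$$
The second has at most $(m^{3/2}/C_1)^n$ points. For a large $C_1$ independent of $m$, the sum of either set with the ball has $\gamma_i^{\otimes n}$-measure at most $2^{-n}$. By (15), both sets have exponentially small $\Pi_i$-measure.

Delete these sets. The function $\Pi_i(u)e^{\|u\|_1/\sqrt m}$ then has squared $\ell_2$ norm at most $(C_2m^{-3/2})^n$. So the rest of (14) has modulus at most $(C_2m^{-3/2}\|M\|^3)^n$, where
$$M_{uv}=e^{-(|u|+|v|)/\sqrt m-i\theta uv/4}\qquad(u,v\in\mathbb Z).$$
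At $\theta=\theta_0$, equidistribution of the multiples of $\theta_0/4$ gives
$$\|M\|^4\le\sum_{v,v'}e^{-2(|v|+|v'|)/\sqrt m}\Big|\sum_ue^{-2|u|/\sqrt m+i\theta_0u(v-v')/4}\Big|^2=o(m^2).$$
Fix $m$ with $C_2m^{-3/2}\|M\|^3<1/2$. This inequality persists for $\theta$ near $\theta_0$. □

Define $\Phi$ and $\Upsilon$ by
$$\Phi(H(\rho))=2\rho-\tfrac43\rho^2\quad(0\le\rho\le\tfrac34),\qquad \Upsilon(h(u))=u(1-u)\quad(0\le u\le\tfrac12).$$
In charts $A$ and $B$ respectively, consider the annuli
$$\mathcal A_A:\ \Phi(1+R)<\tau(|z|)<1-\Upsilon(R),\qquad \mathcal A_B:\ \Phi(1-R)<\tau(|z|)<\tfrac34.$$

**Lemma 8.** *Let $X\in\{A,B\}$ and $z_0\in\mathcal A_X$. Suppose that $(\arg z_0)/\pi$ is irrational and that $\omega_0=\tau(|z_0|)$ is interior to $\mathcal B_X$. Then for small $\beta>0$ and all $z$ in a neighbourhood of $z_0$,*
$$\Big|\sum_{|w/n-\omega_0|\le\beta}W_{X,w}z^w\Big|\le e^{n(Q_X(z)-c)}.$$

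**Proof.** Let $\mathcal C$ be the additive code with weight distribution $A_w$ or $B_w$, according to $X$. Its density is $\varrho=|\mathcal C|/4^n=2^{-sn+o(n)}$, where $s=1+R$ or $1-R$.

There are distributions $\nu_1,\nu_2$ of full support and entropy greater than some $s'>s$, whose independent samples differ with probability $\omega_0$. For $\omega_0\le3/4$ take both of the form $(1-\rho,\rho/3,\rho/3,\rho/3)$. Otherwise take $\frac12(1-u,1-u,u,u)$ and its reverse. Obtain $\varphi_i$ from $\nu_i^{\otimes n}$ by deleting the values above $2^{-s'n}$. The deleted mass is exponentially small.

Apply a uniformly random isometry $\sigma$ of the Hamming space, and put $\mu_i=\varrho^{-1}\varphi_i1_{\sigma\mathcal C}$. Then
$$\mathbb E\,\mu_i(a)\mu_l(b)=\varphi_i(a)\varphi_l(b)\Lambda_{d(a,b)},\qquad \Lambda_w=W_{X,w}/\overline W_{X,w}.$$
By the MacWilliams identities, the matrix $\Lambda$ has eigenvalues $\varrho^{-1}W_{Y,w}/\overline W_{Y,w}$. This statement is linear in $W$. Lemma 6(ii) therefore splits $\Lambda$ into a matrix with entries bounded by $e^{o(n)}$ and a matrix of operator norm at most $e^{o(n)}/\varrho$.

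Let $k$ be a positive kernel within $\varepsilon_0$ of $1$, with mean $\bar k$ under $\nu_i\times\nu_l$. Then $k^{\otimes n}$ is a combination of indicators of rectangles, with coefficients of total modulus at most $(1+16\varepsilon_0)^n$. Since $\|\varphi_i\|_2^2\le2^{-s'n}$, for small $\varepsilon_0$ we get
$$\mathbb E\sum_{a,b}\mu_i(a)\mu_l(b)k^{\otimes n}(a,b)\le e^{o(n)}\left(\bar k^n+2^{(s-s')n}(1+16\varepsilon_0)^n\right)\le e^{o(n)}\bar k^n.$$

In particular $\mathbb E[\mu_i]^2\le e^{o(n)}$, so the sum in Lemma 7 has exponentially small expectation. Taking $k(a,b)=e^{\pm t1_{a\ne b}}$ with small $t$ shows that pairs with $|d(a,b)/n-\omega_0|>\beta$ contribute exponentially little. For the other pairs, Lemma 6(i) lets us restore the deleted values. Thus
$$\sum_{|w/n-\omega_0|\le\beta}\binom nw\omega_0^w(1-\omega_0)^{n-w}\Lambda_we^{i\theta w}$$
is exponentially small for $\theta$ near $\arg z_0$.

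This is the claim on an arc of $|z|=|z_0|$. By Lemma 6(i), the sum in the statement is everywhere at most $e^{nQ_X+o(n)}$. The two-constants theorem, in a small disc cut along the arc, extends the estimate to a neighbourhood of $z_0$. □

**Lemma 9.** *For $X=A$ or $X=B$, some point $z_0\in\partial D_X\cap\partial\Omega_+$ satisfies the hypotheses of Lemma 8.*

**Proof.** We first show that one of the sets $D_X\cap\mathcal A_X$ has positive area.

If $R\ge2/3$, then $|1\pm3i|/2<2^R$. So for unimodular $u$ near $i$, the potential $c_A+\ln(|x+3uy|/2)$ lies below all three obstacles. It touches $Q_A$ along a ray. Hence $D_A$ contains a sector.

Let $R<2/3$ and suppose both areas vanish. The measure $\Delta q_0/2\pi$ gives the disc $|z|\le t$ mass $\tau(t)$. By Lemma 2(ii), $D_B$ lies in the unit disc of chart $B$, and $D_S$ is its mirror image. Counting the mass of $V$ gives
$$1\le\Phi(1+R)+\Upsilon(R)+2\Phi(1-R). \tag{16}$$

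With $t=3(1-\rho)/\rho$ we have
$$\Phi'=\frac{2(t-1)}{(t+3)\log t}.$$
Since $\ln t\ge3(t-1)/(t+3)$ for $t\ge1$, it follows that $\Phi'<0.463$. Since $H(0.19)>1$, we have $\Phi(1)<0.332$. The expression for $\Phi'$ decreases for $t\ge12$, so $\Phi$ is convex on $[0,1]$. The derivative $\Upsilon'=(1-2u)/\log((1-u)/u)$ increases with $u$, so $\Upsilon$ is convex too.

The right side of (16) is therefore at most the convex function
$$0.332+0.463R+\Upsilon(R)+2\Phi(1-R).$$
At $R=0$ this is below $0.996$. At $R=2/3$, the inequalities $h(0.18)>2/3$ and $H(0.05)>1/3$ bound it by $0.332+0.309+0.148+0.2<1$. This contradicts (16).

Fix $X$ for which the area is positive. Suppose that $\partial D_X\cap\mathcal A_X$ is covered by the edge circles and the rays at rational multiples of $\pi$. Then it has zero area, so $D_X\cap\mathcal A_X$ has nonempty interior. This interior is not dense in $\mathcal A_X$, because $D_X$ avoids a neighbourhood of $1$.

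By Baire's theorem, in some small disc the boundary of this interior is nonempty and lies on one of the curves. Then $v=Q_X$ on one side of the curve, and $v$ is harmonic on the other. On the curve, $2z\,\partial v/\partial z=\tau(|z|)$. So on the harmonic side this function is either constant or equal to $3uz/(1+3uz)$ with $|u|=1$.

By analytic continuation, and reflection if necessary, the same holds on $\Omega_+$. But along the inner arc $tv'$ decreases from a positive value to zero, which excludes both forms.

So some boundary point in $\mathcal A_X$ has irrational angle and lies on no edge circle. Its weight $\tau(|z_0|)$ is interior to $\mathcal B_X$. After a reflection if $X=A$, it borders $\Omega_+$. □

We now construct the multiplier. Fix $z_0$ from Lemma 9 and call its label $X_0$.

The *contour* of a saddle point $t$ with label $X$ consists of the circle $|z|=t$, the part of $D_X$ outside it, and the parts of the other contact sets inside it. A *peak* is a point of the contour where $E-\alpha=V$. By (7) and Lemma 3(iii), every peak is real or lies on an edge circle.

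Let $\Sigma$ consist of the closed negative axis of chart $A$, together with all peaks belonging to the arc of $S$, to the outer arc, and to the arc of $B$ at $\omega=0$. This set is compact. It misses $D_B$ by (7): in the three cases use $c_B>c_A$, then $v(t)<Q_B(t)$, then $v(s_B)<Q_B(s_B)$.

Let $O$ be the union of two small conjugate open discs about $z_0$ and $\bar z_0$. From now on the cycles and cutoffs treat $\overline O$ as part of the contact set with label $X_0$. Since $z_0$ is never a peak, compactness and convergence of saddle points give the following when $O$ is small enough.

**(a)** Outside fixed neighbourhoods of the corresponding peaks, $|p_j/g|\le e^{n(\alpha_j-c)}$ on $\operatorname{supp}d\chi_j$ for every saddle index $j$.

**(b)** Near $\partial O$, every sum of bulk terms $W_jp_j/g$ with label $X_0$ that includes the whole window of Lemma 8 is $O(e^{-cn})$.

Here homogeneous functions are evaluated at unit vectors, and $c$ is the same for all sufficiently close parameters. In (b), the window is small by Lemma 8 and $V(z_0)=Q_{X_0}(z_0)$. The other terms are individually small by Lemma 6, since their weights stay away from $\omega_0$.

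The upper and lower halves of the symmetric domain $\Omega_+$ are connected, and $\Sigma\cap\Omega_+$ is real. So every component of $(\Omega_+\setminus\Sigma)\cup O$ contains $z_0$ or $\bar z_0$. The complement of this open set is the disjoint union of $D_B\setminus O$ and another compact set.

Runge's theorem gives a real rational function $f$, with poles only at $z_0$ and $\bar z_0$, such that $|f-1|<1/4$ on the first set and $|f+1|<1/4$ on the second. For a small $\kappa>0$ put
$$T=\sqrt{\kappa n/\pi}\int_0^2e^{-\kappa n(f-s)^2}\,ds.$$
Then $|T|\le e^{C\kappa n}$ off $O$, and
$$|T-1|\le e^{-\kappa n/2}\ \text{ where }|f-1|\le\tfrac14,\qquad |T|\le e^{-\kappa n/2}\ \text{ where }|f+1|\le\tfrac14. \tag{17}$$

Choose $\omega_1>0$ so that the peaks of the arc of $B$ with $\omega\le\omega_1$ lie where $|f+1|<1/4$. Then choose $\kappa$, then $R'$ and $\lambda$, and finally $\eta$ and $\varepsilon$. Call a quantity *negligible* if it is $O(e^{-c_1n})$, with $c_1>0$ independent of $R'$ and $\lambda$.

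Let $I_j(T)$ be $I_j$ with $T$ inserted in the integrand. As in (4),
$$\sum_jW_jI_j(T)=0. \tag{18}$$
We estimate the terms, using $N\le e^{\gamma n}$ with $\gamma$ as small as we please.

1. The bulk terms of $A$ and $S$ have negligible sum, by (17) away from $O$ and by (b) near $O$.

2. The saddle terms of $S$, of the outer arc, and of $B$ with $w<\omega_1n$ are negligible. This follows from (17) near their peaks and from (a) elsewhere.

3. The terms of $B$ with $\omega_1n\le w<d$ are negligible by (13).

4. For the terms of $B$ with $w\ge d$, Lemma 6(i) gives $W_je^{n\alpha_j}\le\lambda^{-w}e^{o(n)}$. By (8), (17) and (b), their sum has modulus at most $\lambda^{-d}e^{\varepsilon n+o(n)}$, up to a negligible quantity.

5. The remaining terms belong to the inner arc of $A$. Their peaks are the saddle point, its negative, and possibly the edge circle. By (a) and (17), only a fixed small neighbourhood of $t_j$ matters.

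In the last case there are three ranges. If $t_j$ is near $r_A$, the neighbourhood contributes negligibly by (17). If $t_j$ is near $s_A$, then $T$ is exponentially close to $1$ there, and the proof of (10) shows that the local integral is at least $cn^{-1/2}e^{n\alpha_j}$. This range includes $w=0$.

Otherwise $t_j$ lies in a fixed compact part of the arc. For each $s\in[0,2]$, the factor $e^{-\kappa n(f-s)^2}$ adds to the phase a holomorphic term of size $O(\kappa)$ that is real on the real axis. For small $\kappa$ the saddle point stays real and nondegenerate. Moving the local path through it changes the integral negligibly, and Laplace's method gives a positive value, uniformly in $s$. Integration over $s$ preserves the sign.

Since $A_0=1$, equation (18) now implies
$$cn^{-1/2}e^{n\alpha_{A,0}}\le\lambda^{-d}e^{\varepsilon n+o(n)}+O(e^{-c_1n}). \tag{19}$$

It remains to bound $\alpha_{A,0}$. Work in chart $B$, with the perturbed envelope and the perturbed $q_0$. The inner arcs of $A$ and $B$ coincide on the sphere. On this arc, concavity places the envelope below its tangent at the edge, which is
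$$\delta'\ln t+\min_{s>0}\,(q_0(s)-\delta'\ln s).$$
Taking $s=t/\lambda$ bounds this by
$$\ln\frac{1+3t}2+\delta'\ln\lambda=\ln|x|+\delta'\ln\lambda.$$
Hence $\alpha_{A,0}\ge-\delta'\ln\lambda$. If $\ln\lambda<c_1$ and $\varepsilon<(\delta-\delta')\ln\lambda$, then (19) fails for large $n$.

So no sequence of stabilizer codes of rate $R$ has relative distance tending to $\delta_*(R)$. By a diagonal argument, some sequence attains $\delta_{st}(R)$. We have proved the following.

**Theorem 5.** *For every $0<R<1$ there is $\epsilon(R)>0$ such that every sequence of stabilizer codes, degenerate or not, with $n\to\infty$ and $(\log K)/n\to R$ satisfies*
$$\limsup\frac dn\le\delta_{LP}(R)-\epsilon(R).$$
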